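\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[An elementary approach to vertical projections]{An elementary approach to vertical projections in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78; 28A80}
\keywords{Heisenberg group, Hausdorff dimension, vertical projections}

\begin{document}
\begin{abstract}
A short proof is given of Harris's a.e.~lower bound $\min\{(1+\dim A)/2,2\}$ for the Hausdorff dimension of the vertical projections of an analytic set $A$ with $\dim A>1$ in the first Heisenberg group. The argument needs only Frostman's lemma and one-variable calculus.
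\end{abstract}
\maketitle

\section{Introduction}

Write $\mathbb{H}=\mathbb{C}\times\mathbb{R}$ for the first Heisenberg group, in which
\[ (z,t)\ast(\zeta,\tau)=(z+\zeta,\,t+\tau+2\omega(z,\zeta)), \qquad \omega(z,\zeta)=\im\left(z\overline{\zeta}\right). \]
Distances and Hausdorff dimensions will be measured in the Kor\'anyi metric
\[ d((z,t),(\zeta,\tau))=\left(|z-\zeta|^4+(t-\tau+2\omega(z,\zeta))^2\right)^{1/4}, \]
and $\|p\|$ will denote the distance from $p$ to the origin. For $\theta\in\mathbb{R}$, the vertical projection $P_\theta=P_{\mathbb{V}_\theta^\perp}$ sends a point of $\mathbb{H}$ to the left factor in its decomposition with respect to the subgroups $\mathbb{V}_\theta^\perp=ie^{i\theta}\mathbb{R}\times\mathbb{R}$ and $\mathbb{V}_\theta=e^{i\theta}\mathbb{R}\times\{0\}$. If $ze^{-i\theta}=a+ib$, then $(z,t)=(ibe^{i\theta},t-2ab)\ast(ae^{i\theta},0)$, and so
\begin{equation}\label{formula}
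P_\theta(z,t)=\left(ie^{i\theta}\im\left(ze^{-i\theta}\right),\ t-\im\left(z^2e^{-2i\theta}\right)\right).
\end{equation}
In particular $P_{\theta+\pi}=P_\theta$.

Balogh, Durand-Cartagena, F\"assler, Mattila and Tyson \cite[Conjecture~1.5]{BDFMT} predicted that $\dim P_\theta(A)\geq\min\{\dim A,3\}$ for a.e.~$\theta$, and they verified this when $\dim A\leq1$. After progress for $\dim A>2$ in \cite{FH} and \cite{H20}, the first estimate to exceed $1$ whenever $\dim A>1$ was the following result of Harris.

\begin{theorem}[{\cite[Theorem~1.1]{H23}}]\label{main}
If $A\subseteq\mathbb{H}$ is analytic and $\dim A>1$, then for a.e.~$\theta\in[0,\pi)$,
\[ \dim P_\theta(A)\geq\min\left\{\frac{1+\dim A}{2},\,2\right\}. \]
\end{theorem}

The proof in \cite{H23} computes the Fourier transform of the kernel $(x^4+t^2)^{-s/4}$ through Bessel functions, establishes its positivity and decay, and then estimates an oscillatory integral. A second proof comes from the stronger bound $\min\{\dim A,2\}$ of F\"assler and Orponen \cite{FO}, which rests on the Kakeya-type inequality of Pramanik, Yang and Zahl \cite{PYZ} for cinematic families of curves. Further results for $\dim A>2$ can be found in \cite{FO,H25,H24}.

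The purpose of this note is to prove Theorem~\ref{main} with none of these tools. Kaufman's energy method \cite{kaufman} is applied to the part of a Frostman measure lying in a wedge around the direction $e^{i\theta}$. For two points at distance $r$, the set of angles for which both lie in the wedge and their projections are $\delta$-close is shown to have measure
\begin{equation}\label{twobounds}
\lesssim\min\left\{\delta/r,\ \delta^2/r^3\right\}.
\end{equation}
Both bounds follow from the fact that a sine wave has only four monotone pieces on two periods, and the theorem then follows by integrating in $\delta$.

The first bound in \eqref{twobounds} is known, even without the wedge; see \cite[Lemma~2.3]{H20}, which follows \cite[Section~4]{BFMT} and \cite[Lemma~3.5]{FH}. The geometric idea behind the second is due to Harris \cite{H23}: once the angles with $e^{i\theta}$ nearly perpendicular to $z$ are discarded, the heights of two projected points separate quickly in $\theta$ wherever their first coordinates nearly agree. Indeed, up to normalisation and a logarithm, \eqref{twobounds} is the bound obtained in \cite{H23} for the oscillatory integral. What is added here is that this bound has a direct counterpart in physical space, with a proof of a few lines, and that this makes the Fourier transform unnecessary. Sublevel set estimates are used in a similar way in \cite{HM}, for orthogonal projections in parabolic space.

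The only result quoted without proof is the energy form of Frostman's lemma (see \cite{howroyd}, \cite[Chapter~8]{mattila} and \cite[Appendix~B]{BP}). Put
\[ I_s(\mu)=\iint d(p,q)^{-s}\,d\mu(p)\,d\mu(q). \]
If $A\subseteq\mathbb{H}$ is analytic and $0<s<\dim A$, then $I_s(\mu)<\infty$ for some nonzero finite Borel measure $\mu$ whose support is a compact subset of $A$. Conversely, any set containing the support of such a measure has dimension at least $s$.

Section~\ref{background} records the required fact about sine waves. The estimate \eqref{twobounds} and Theorem~\ref{main} are proved in Section~\ref{proofs}, and Section~\ref{remarks} discusses the limits of the method.

\section{Background on sine waves}\label{background}

Lebesgue measure on $\mathbb{R}$ is denoted by $m$.

\begin{proposition}\label{sine}
Let $F(\theta)=c+R\sin(2\theta-\phi)$, where $c,\phi\in\mathbb{R}$ and $R\geq0$. If $\varepsilon>0$ and $|F|\leq\varepsilon$ on a Borel set $S\subseteq[0,2\pi)$, then
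\[ \frac{R}{4\pi}\,m(S)^2\leq\int_S|F'(\theta)|\,d\theta\leq8\varepsilon. \]
\end{proposition}

\begin{proof}
The circle $\mathbb{R}/2\pi\mathbb{Z}$ splits into four arcs on which $F$ is monotone. On each of them, the integral of $|F'|$ over $\{|F|\leq\varepsilon\}$ is at most $2\varepsilon$. This gives the upper bound.

For the lower bound, let $\lambda=m(S)/(4\pi)$. The set of $\theta\in[0,2\pi)$ with $|\cos(2\theta-\phi)|\leq\lambda$ has measure $4\arcsin\lambda\leq2\pi\lambda=m(S)/2$. Therefore $|F'|\geq2R\lambda$ on at least half of $S$.
\end{proof}

\section{Proof of the lemma and the main theorem}\label{proofs}

For $K\geq1$ and $\theta\in\mathbb{R}$, define the truncated wedge
\[ W_\theta^K=\left\{(z,t)\in\mathbb{H}:\|(z,t)\|\leq K,\quad |z|\leq K\re\left(ze^{-i\theta}\right)\right\}. \]

\begin{lemma}\label{sublevel}
Let $p,q\in\mathbb{H}$ with $r=d(p,q)>0$, and let $\delta>0$. Then the set
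\[ S=S_\delta=\left\{\theta\in[0,2\pi):p,q\in W_\theta^K,\quad d(P_\theta p,P_\theta q)\leq\delta\right\} \]
satisfies $m(S)\lesssim\min\{\delta/r,\,\delta^2/r^3\}$, with a constant depending only on $K$.
\end{lemma}

\begin{proof}
Write $p=(z,t)$ and $q=(\zeta,\tau)$. Suppose that $S$ is nonempty, so that $|z+\zeta|\leq2K$ and $r\leq2K$. Suppose also that $\delta\leq r/2$, since otherwise both terms in the minimum are $\gtrsim1$. Let $R=|z^2-\zeta^2|$, and define real-valued functions $x,y,X,Y,F$ of $\theta$ by
\begin{gather*}
(z-\zeta)e^{-i\theta}=x+iy,\qquad(z+\zeta)e^{-i\theta}=X+iY,\\
F(\theta)=t-\tau-\im\left((z^2-\zeta^2)e^{-2i\theta}\right).
\end{gather*}
Then $F$ is a sine wave of amplitude $R$, as in Proposition~\ref{sine}, and
\begin{equation}\label{derivative}
F'(\theta)=2\re\left((z^2-\zeta^2)e^{-2i\theta}\right)=2(xX-yY).
\end{equation}
Since $\omega$ vanishes on $ie^{i\theta}\mathbb{R}$, \eqref{formula} gives $d(P_\theta p,P_\theta q)^4=y^4+F^2$. Thus, on $S$,
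\begin{equation}\label{onS}
|y|\leq\delta,\qquad|F|\leq\delta^2,\qquad|z|+|\zeta|\leq KX.
\end{equation}

The last inequality in \eqref{onS} implies that $|z-\zeta|\leq K|z+\zeta|$, and hence that $|z-\zeta|^2\leq KR$. Moreover, $2|\omega(z,\zeta)|=|\omega(z-\zeta,z+\zeta)|\leq R$. Therefore
\begin{equation}\label{amplitude}
r^2\leq|z-\zeta|^2+2|\omega(z,\zeta)|+|t-\tau|\leq(K+1)R+|t-\tau|.
\end{equation}
The middle inequality in \eqref{onS} gives $|t-\tau|\leq R+\delta^2\leq R+r^2/4$, so $R\gtrsim r^2$. Proposition~\ref{sine}, with $\varepsilon=\delta^2$, now yields
\begin{equation}\label{first}
\int_S|F'|\,d\theta\leq8\delta^2\qquad\text{and}\qquad m(S)\lesssim\frac{\delta}{\sqrt{R}}\lesssim\frac{\delta}{r}.
\end{equation}

For the second bound, \eqref{derivative} and \eqref{onS} show that at each point of $S$,
\[ R\leq(|x|+|y|)\,|z+\zeta|\leq K|xX|+2K\delta\leq K\left(\tfrac12|F'|+|yY|\right)+2K\delta\lesssim|F'|+\delta. \]
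Integrating this over $S$, and using both parts of \eqref{first} and then $r\leq2K$, gives
\[ r^2m(S)\lesssim R\,m(S)\lesssim\delta^2+\delta\,m(S)\lesssim\frac{\delta^2}{r}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $s$ with $1<s<\min\{(1+\dim A)/2,2\}$. By taking a sequence of such exponents, it is enough to show that $\dim P_\theta(A)\geq s$ for a.e.~$\theta$. Since $2s-1<\dim A$, Frostman's lemma provides a nonzero finite Borel measure $\mu$, compactly supported in $A$, with $I_{2s-1}(\mu)<\infty$. For $K\in\mathbb{N}$, let $\nu_\theta^K$ be the pushforward under $P_\theta$ of the restriction of $\mu$ to $W_\theta^K$. Its support lies in the compact set $P_\theta(\supp\mu)\subseteq P_\theta(A)$.

If $r=d(p,q)>0$, then Lemma~\ref{sublevel} and the condition $1<s<2$ give
\begin{equation}\label{kernel}
\begin{aligned}
\int_{\{\theta\in[0,2\pi)\,:\,p,q\in W_\theta^K\}}\frac{d\theta}{d(P_\theta p,P_\theta q)^s}
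&=s\int_0^\infty m(S_\delta)\,\delta^{-s-1}\,d\delta\\
&\lesssim\frac{1}{r^3}\int_0^{r^2}\delta^{1-s}\,d\delta+\frac1r\int_{r^2}^\infty\delta^{-s}\,d\delta\\
&\lesssim r^{1-2s},
\end{aligned}
\end{equation}
with constants depending only on $K$ and $s$. The diagonal $p=q$ is $(\mu\times\mu)$-null because $\mu$ has finite energy, so by Tonelli's theorem,
\[ \int_0^{2\pi}I_s\left(\nu_\theta^K\right)d\theta\lesssim I_{2s-1}(\mu)<\infty. \]
Hence, for a.e.~$\theta\in[0,\pi)$, all of the measures $\nu_\theta^K$ and $\nu_{\theta+\pi}^K$, with $K\in\mathbb{N}$, have finite $s$-energy.

It remains to find one of these measures which is nonzero. As $K$ varies, the wedges $W_\theta^K$ and $W_{\theta+\pi}^K$ cover all of $\mathbb{H}$ except for
\[ N_\theta=\left\{(z,t):z\neq0,\quad\re\left(ze^{-i\theta}\right)=0\right\}. \]
The sets $N_\theta$, for $\theta\in[0,\pi)$, are pairwise disjoint, so $\mu(N_\theta)=0$ for all but countably many $\theta$. For a.e.~$\theta$, the set $P_\theta(A)=P_{\theta+\pi}(A)$ therefore contains the support of a nonzero measure of finite $s$-energy, and so $\dim P_\theta(A)\geq s$.
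\end{proof}

\section{Remarks and further questions}\label{remarks}

\begin{enumerate}
\item The metric on the domain enters Lemma~\ref{sublevel} only through \eqref{amplitude} and the bound $r\lesssim1$. Both remain true for the parabolic distance $r=(|z-\zeta|^4+|t-\tau|^2)^{1/4}$, so the same proof gives the variant of Theorem~\ref{main} noted in \cite[Section~4]{H23}, in which $\dim A$ is taken in the parabolic metric.

\item The wedges cannot be omitted from \eqref{kernel}. For $p=(1+i,2)$ and $q=(-1+i,-2)$,
\[ d(P_\theta p,P_\theta q)=80^{1/4}|\sin\theta|, \]
so the integral over all angles diverges for every $s\geq1$.

\item The exponent in \eqref{kernel} is sharp. Let $p=(1+ih,2h)$ and $q=(1-ih,-2h)$, with $h>0$ small. Then $r\sim h^{1/2}$, $y=2h\cos\theta$ and $F=8h\sin^2\theta$. For $0\leq\theta\leq h^{1/2}$, both points lie in $W_\theta^2$ and $d(P_\theta p,P_\theta q)\lesssim h$, so the integral is $\gtrsim h^{1/2-s}\sim r^{1-2s}$. Thus the bound $\min\{\dim A,2\}$ of \cite{FO} cannot be reached by improving the power of $r$ in \eqref{kernel}. It would be interesting to know whether that bound also has an elementary proof.
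\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BDFMT} Z.~M.~Balogh, E.~Durand-Cartagena, K.~F\"assler, P.~Mattila and J.~T.~Tyson, \emph{The effect of projections on dimension in the Heisenberg group}, Rev. Mat. Iberoam. \textbf{29} (2013), 381--432.

\bibitem{BFMT} Z.~M.~Balogh, K.~F\"assler, P.~Mattila and J.~T.~Tyson, \emph{Projection and slicing theorems in Heisenberg groups}, Adv. Math. \textbf{231} (2012), 569--604.

\bibitem{BP} C.~J.~Bishop and Y.~Peres, \emph{Fractals in probability and analysis}, Cambridge University Press, 2017.

\bibitem{FH} K.~F\"assler and R.~Hovila, \emph{Improved Hausdorff dimension estimate for vertical projections in the Heisenberg group}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 459--483.

\bibitem{FO} K.~F\"assler and T.~Orponen, \emph{Vertical projections in the Heisenberg group via cinematic functions and point-plate incidences}, Adv. Math. \textbf{431} (2023); arXiv:2210.00458.

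\bibitem{H20} T.~L.~J.~Harris, \emph{An a.e.~lower bound for Hausdorff dimension under vertical projections in the Heisenberg group}, Ann. Acad. Sci. Fenn. Math. \textbf{45} (2020), 723--737.

\bibitem{H23} T.~L.~J.~Harris, \emph{A Euclidean Fourier-analytic approach to vertical projections in the Heisenberg group}, Bull. Lond. Math. Soc. \textbf{55} (2023); arXiv:2203.10915.

\bibitem{H25} T.~L.~J.~Harris, \emph{Vertical projections in the Heisenberg group for sets of dimension greater than 3}, Indiana Univ. Math. J.; arXiv:2301.04645.

\bibitem{H24} T.~L.~J.~Harris, \emph{Packing dimension of vertical projections in the Heisenberg group}, arXiv:2407.11475.

\bibitem{HM} T.~L.~J.~Harris and P.~Mattila, \emph{On the parabolic Hausdorff dimension of orthogonal projections}, arXiv:2606.27191.

\bibitem{howroyd} J.~D.~Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70} (1995), 581--604.

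\bibitem{kaufman} R.~Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

\bibitem{mattila} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{PYZ} M.~Pramanik, T.~Yang and J.~Zahl, \emph{A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\mathbb{R}^3$}, arXiv:2207.02259.

\end{thebibliography}

\end{document}
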